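\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Hp}{H_{\overline{\phi}}}
\newcommand{\Hz}{H_{\overline{z}}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Trace estimates for Hankel operators]{A short proof of the trace estimates for Hankel operators on Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourass, El-Fallah, Marrhich and Naqos estimated the trace of $h(|\Hp|)$ from above and from below, where $h$ is convex and $\Hp$ is a compact Hankel operator with anti-analytic symbol on a weighted Bergman space. We give a short, self-contained proof of their theorem under the original hypotheses. Each estimate follows from a Schmidt decomposition and Jensen's inequality, with no covering of the disc and no theory of Toeplitz operators. We then give short proofs of their results on the cut-off, the critical decay and the asymptotics of the singular values.
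\end{abstract}
\maketitle

\section{Introduction}

The size of a Hankel operator with anti-analytic symbol $\overline\phi$ on a Bergman space is governed by the size of $\phi'$. On the classical space, Axler \cite{Ax} showed that boundedness and compactness correspond to the Bloch and little Bloch conditions. Arazy, Fisher and Peetre \cite{AFP} treated the Schatten classes for the standard weights, and Galanopoulos and Pau \cite{GP} did so for rapidly decreasing radial weights. The slowest summability range, where the operator just fails to be of trace class, was studied by Dostani\'c \cite{Dos} and by Engli\v{s} and Rochberg \cite{ER}. Bourass, El-Fallah, Marrhich and Naqos \cite{BEMN} placed these results in a common framework by means of a two-sided trace estimate. The aim of this note is to simplify its proof.

Let $dA$ be area measure on the unit disc $\DD$, let $\omega=e^{-\varphi}$ be a weight, and put $dA_\omega=\omega\,dA$. The Bergman space $A^2_\omega$ is the subspace of holomorphic functions in $L^2_\omega=L^2(dA_\omega)$. We write $P$ for the orthogonal projection onto it, $K_z=K(\cdot,z)$ for its reproducing kernel, and
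\[
k_z=\frac{K_z}{\|K_z\|},\qquad \tau(z)=\frac{1}{\omega(z)^{1/2}\|K_z\|},\qquad d\lambda=\frac{dA}{\tau^2}.
\]
The Hankel operator $\Hp f=(I-P)(\overline\phi f)$ is first defined on the span of the kernels. We denote by $\cB^\omega_0$ the space of holomorphic $\phi$ such that $\tau(z)|\phi'(z)|\to0$ as $|z|\to1$. The class of weights $\cW^*$ is recalled in Section~\ref{sec:pre}. Here is the main theorem of \cite{BEMN}.

\begin{thm}\label{thm:trace}
For each $\omega\in\cW^*$ there is a constant $B\ge1$ with the following property. If $\phi\in\cB^\omega_0$, then $\Hp$ is compact, and every increasing convex function $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$ satisfies
\[
\int_\DD h\Big(\frac{\tau|\phi'|}{B}\Big)\,d\lambda\ \le\ \Tr h(|\Hp|)\ \le\ \int_\DD h\big(B\tau|\phi'|\big)\,d\lambda .
\]
\end{thm}

The proof in \cite{BEMN} dominates $\Hp^*\Hp$ by a Toeplitz operator. Since the eigenvalues of that operator correspond to squares of singular values, one has to deal with $h(\sqrt t)$, which need not be convex. This is done with a trace theorem of El-Fallah and El Ibbaoui \cite{EE}, stated in terms of a lattice of discs, and the lattice sum is then converted into an integral. The lower estimate uses the lattice again, together with a Carleson embedding theorem. Fan, Wang and Zeng \cite{FWZ} extended this method to general symbols. Liu, Wang and Xia \cite{LWX} recently developed an approach through diagonal operators, based on lattice sampling and local Taylor approximation.

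We avoid the square root by working with multiplication by $\phi'$ as an operator from $A^2_\omega$ to a second Bergman space, $A^2_{\tau^2\omega}$. \emph{Both} systems in its Schmidt decomposition consist of holomorphic functions, so both obey a pointwise Bessel inequality. Consequently each singular value, and not only its square, is bounded by an average of $\tau|\phi'|$. Conversely, $\tau|\phi'|$ is bounded at each point by an average of the singular values of $\Hp$. Jensen's inequality then gives the two estimates.

This use of Jensen's inequality goes back to Berezin \cite{Ber} and Lieb \cite{Lieb}, and it appears for Toeplitz operators in the convex case of \cite{EE}. Our lower estimate is a continuous version of the test function argument in \cite[Section 4]{BEMN}. The $\db$-estimate that we need is classical; we include its short proof.

The other two theorems in the introduction of \cite{BEMN} also admit short proofs. Let $s_n(T)$, $n\ge1$, be the singular values of a compact operator $T$, and let $\cR^+$ be the decreasing rearrangement of $\tau$ with respect to $\lambda$.

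\begin{thm}\label{thm:cut}
Assume that $\omega\in\cW^*$, that $\tau$ is comparable to a radial function, and that $\phi\in\cB_0^\omega$. If $s_n(\Hp)=o(s_n(\Hz))$, or if $s_n(\Hp)=o(\cR^+(n))$, then $\Hp=0$.
\end{thm}

\begin{thm}\label{thm:crit}
Assume that $\omega\in\cW^*$ and $\tau^2(z)\asymp(1-|z|)^{2+\beta}$, where $\beta\ge0$. Let $p=\frac{2(1+\beta)}{2+\beta}$ and $\phi\in\cB_0^\omega$.
\begin{enumerate}
\item $s_n(\Hp)=O(n^{-1/p})$ if and only if $\phi'$ lies in the Hardy space $H^p$.
\item If $\omega$ is radial, $n^{1/p}s_n(\Hz)\to\gamma\in(0,\infty)$ and $\phi'\in H^p$, then
\[
n^{1/p}s_n(\Hp)\to\gamma\|\phi'\|_{H^p}.
\]
\end{enumerate}
\end{thm}

Section~\ref{sec:pre} contains the hypotheses and two elementary lemmas, and Section~\ref{sec:comp} the $\db$-estimate. The proof of Theorem~\ref{thm:trace} is completed in Section~\ref{sec:trace}. The remaining sections are applications: Theorem~\ref{thm:cut} is proved in Section~\ref{sec:cut}, and the two parts of Theorem~\ref{thm:crit} in Sections~\ref{sec:crit} and~\ref{sec:asym}.

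We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ when this holds in both directions. Unless otherwise stated, $C$ depends only on $\omega$. Norms and inner products of functions are those of $L^2_\omega$ when no subscript is given, and $\Delta=\partial\db$.

\section{Preliminaries}\label{sec:pre}

\subsection{The weights}
Let $\omega=e^{-\varphi}$ be integrable on $\DD$, with $\varphi$ real and of class $C^2$. Then $\tau$ is positive and continuous. The class $\cW^*$ of \cite{BEMN}, which builds on \cite{EMMN}, is defined by the following conditions, together with a condition on the boundary behavior of $K$ that we shall not use.
\begin{enumerate}
\item[(W1)] $\tau(z)\lesssim1-|z|$.
\item[(W2)] For some $\eta>0$, the inequality $|\zeta-z|\le\eta\tau(z)$ implies
\[
\tau(\zeta)\asymp\tau(z)\quad\text{and}\quad\|K_z\|\,\|K_\zeta\|\lesssim|K(\zeta,z)|.
\]
\item[(W3)] Either $\tau^2\Delta\varphi\gtrsim1$, or there are a subharmonic function $\psi$ and $t\in(-1,0)$ with
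\[
\tau^2\Delta\psi\gtrsim1,\qquad\Delta\varphi\ge t\Delta\psi,\qquad|\partial\psi|^2\le\Delta\psi.
\]
\end{enumerate}
By (W1) we may decrease $\eta$ so that each disc $D_z=\{\zeta:|\zeta-z|<\eta\tau(z)\}$ is relatively compact in $\DD$. For $\zeta\in D_z$, condition (W2) gives
\[
|k_z(\zeta)|^2\omega(\zeta)\gtrsim\|K_\zeta\|^2\omega(\zeta)=\tau(\zeta)^{-2}\asymp A(D_z)^{-1}.
\]
Thus $k_z$ has no zero in $D_z$, and every measurable function $v$ satisfies
\begin{equation}\label{eq:local}
\frac1{A(D_z)}\int_{D_z}\Big|\frac{v}{k_z}\Big|^2dA\lesssim\int_{D_z}|v|^2\,dA_\omega .
\end{equation}
If $f$ is holomorphic, the sub-mean value inequality for $|f/k_z|^2$ turns this into
\begin{equation}\label{eq:point}
\tau(z)^2\omega(z)|f(z)|^2\lesssim\int_{D_z}|f|^2\,dA_\omega .
\end{equation}

\subsection{An inequality for convex functions}
Call a finite or infinite sequence $(x_n)$ of nonnegative measurable functions on $\DD$ \emph{$C$-admissible} if
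\[
\int_\DD x_n^2\,d\lambda\le C\ \text{ for all }n,\qquad\sum_nx_n(z)^2\le C\ \text{ for all }z\in\DD.
\]
For $0\le a\le1$ put $\omega_a=\tau^{2a}\omega$.

\begin{lem}\label{lem:adm}
If $(e_n)$ is orthonormal in $A^2_{\omega_a}$, then $(\tau\omega_a^{1/2}|e_n|)$ is $C$-admissible, with $C$ depending only on $\omega$.
\end{lem}

\begin{proof}
The integrals are equal to $1$. Since $\tau\asymp\tau(z)$ on $D_z$, multiplying \eqref{eq:point} by $\tau(z)^{2a}$ gives
\begin{equation}\label{eq:pointa}
\tau(z)^2\omega_a(z)|f(z)|^2\lesssim\|f\|^2_{\omega_a}.
\end{equation}
Apply this to $f=\sum_{n\le N}\overline{e_n(z)}\,e_n$ and let $N$ increase.
\end{proof}

\begin{lem}\label{lem:jensen}
Let $(x_n)$ and $(y_n)$ be $C$-admissible, and let $h$ be as in Theorem~\ref{thm:trace}. Let $G\ge0$ be a bounded measurable function and $(\sigma_n)$ a bounded nonnegative sequence.
\begin{enumerate}
\item If $\sigma_n\le\int_\DD Gx_ny_n\,d\lambda$ for all $n$, then $\sum_nh(\sigma_n)\le\int_\DD h(CG)\,d\lambda$.
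\item If $G\le\sum_n\sigma_nx_ny_n$ on $\DD$, then $\int_\DD h(G/C)\,d\lambda\le\sum_nh(\sigma_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $p_n=x_ny_n/C$ satisfies $\int p_n\,d\lambda\le1$ and $\sum_np_n\le1$. As $h(0)=0$, Jensen's inequality holds for measures of mass at most one. In case (1) it gives $h(\sigma_n)\le\int h(CG)\,p_n\,d\lambda$, and we sum over $n$. In case (2) it gives $h(G/C)\le\sum_nh(\sigma_n)\,p_n$, and we integrate.
\end{proof}

\section{Boundedness and compactness}\label{sec:comp}

The next lemma is H\"ormander's estimate \cite{Hor} under the first alternative of (W3). Under the second it is an estimate of Donnelly--Fefferman type \cite{DF}, due to Berndtsson \cite{Bern}. The proof is the usual duality argument.

\begin{lem}\label{lem:dbar}
Let $\rho$ be locally Lipschitz on $\DD$, and let $f\in A^2_\omega$ be such that $\rho f\in L^2_\omega$. Then
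\[
\|(I-P)(\rho f)\|\lesssim\|\tau f\,\db\rho\|.
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:hardy}
\int_\DD|\chi|^2\tau^{-2}e^{\varphi}\,dA\lesssim\int_\DD|\partial\chi|^2e^\varphi\,dA,\qquad\chi\in C_c^\infty(\DD).
\end{equation}
Put $u=\chi e^{\varphi/2}$, and let $\|\cdot\|_2$ be the norm of $L^2(dA)$. For real $\Phi\in C^2$, the operator $L=\partial-\frac12\partial\Phi$ has formal adjoint $L^*=-\db-\frac12\db\Phi$, and $L^*L-LL^*=\Delta\Phi$. Hence
\begin{equation}\label{eq:comm}
\int_\DD|u|^2\Delta\Phi\,dA\le\|Lu\|_2^2=\big\|e^{\varphi/2}\partial\chi-\tfrac12u\,\partial(\Phi-\varphi)\big\|_2^2 .
\end{equation}
If $\tau^2\Delta\varphi\gtrsim1$, take $\Phi=\varphi$. Otherwise take $\Phi=\varphi+2\psi$ (if $\psi$ is not $C^2$, mollify it and pass to the limit in \eqref{eq:comm}). With $X^2=\int|u|^2\Delta\psi\,dA$, we obtain from (W3)
\[
\sqrt{2+t}\;X\le\|e^{\varphi/2}\partial\chi\|_2+X .
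\]
Since $2+t>1$ and $\Delta\psi\gtrsim\tau^{-2}$, this proves \eqref{eq:hardy}.

Now $\langle v,e^\varphi\partial\chi\rangle=\int v\,\db\overline\chi\,dA$ for $v\in L^2_\omega$. By Weyl's lemma, the functions $e^\varphi\partial\chi$ therefore form a dense subspace of $(A^2_\omega)^\perp$. Integration by parts, the Cauchy--Schwarz inequality and \eqref{eq:hardy} give
\[
|\langle\rho f,e^\varphi\partial\chi\rangle|=\Big|\int_\DD\overline\chi\,f\,\db\rho\,dA\Big|\lesssim\|\tau f\,\db\rho\|\,\|e^\varphi\partial\chi\| ,
\]
and the lemma follows.
\end{proof}

\begin{rem}
The definition of $\Hp$ presupposes that $\phi K_z\in L^2_\omega$ for all $z$, as in \cite{BEMN}. This is automatic when $\tau\phi'$ is bounded. Indeed, let $\rho=\min(|\phi|,R)$. By \eqref{eq:point} and Lemma~\ref{lem:dbar}, every $f\in A^2_\omega$ satisfies
\[
|\langle f,\rho K_z\rangle|=|P(\rho f)(z)|\le C_z\Big(\|(I-P)(\rho f)\|+\sup_{D_z}|\phi|\;\|f\|\Big)\le C_{z,\phi}\|f\|.
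\]
So $\|P(\rho K_z)\|$ is bounded independently of $R$. By Lemma~\ref{lem:dbar}, so is $\|(I-P)(\rho K_z)\|$. Now let $R\to\infty$.
\end{rem}

Let $0\le a<b\le1$, and let $F$ be a holomorphic function such that $G=\tau^{b-a}|F|$ tends to $0$ at the boundary. Consider
\[
M_F:A^2_{\omega_a}\to A^2_{\omega_b},\quad M_Ff=Ff,\qquad\text{so that}\quad\|M_Ff\|_{\omega_b}=\|Gf\|_{\omega_a}.
\]
This operator is compact. Indeed, $G$ is small near the boundary, and by \eqref{eq:pointa} a weakly null sequence tends to $0$ pointwise and boundedly on compact sets.

For $\phi\in\cB_0^\omega$, Lemma~\ref{lem:dbar} with $\rho=\overline\phi$ reads $\|\Hp f\|\lesssim\|\phi'f\|_{\omega_1}$. Thus $\Hp$ extends to a compact operator on $A^2_\omega$, and the min-max principle yields
\begin{equation}\label{eq:HM}
s_n(\Hp)\lesssim s_n\big(M_{\phi'}:A^2_{\omega_0}\to A^2_{\omega_1}\big).
\end{equation}

\section{Trace estimates}\label{sec:trace}

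Theorem~\ref{thm:trace} needs only the case $a=0$, $b=1$ of the following proposition. The general case will be used in Section~\ref{sec:crit}.

\begin{prop}\label{prop:mult}
Let $M_F$ and $G$ be as above, and let $h$ be as in Theorem~\ref{thm:trace}. Then
\[
\sum_nh(s_n(M_F))\le\int_\DD h(CG)\,d\lambda,
\]
where $C$ depends only on $\omega$.
\end{prop}

\begin{proof}
Let $\sigma_n$ be the nonzero singular values of $M_F$. The Schmidt decomposition provides orthonormal systems $(e_n)$ in $A^2_{\omega_a}$ and $(u_n)$ in $A^2_{\omega_b}$ with $Fe_n=\sigma_nu_n$. Therefore
\[
\sigma_n=\int_\DD Fe_n\overline{u_n}\,\omega_b\,dA\le\int_\DD G\cdot\big(\tau\omega_a^{1/2}|e_n|\big)\cdot\big(\tau\omega_b^{1/2}|u_n|\big)\,d\lambda .
\]
Both sequences in parentheses are admissible by Lemma~\ref{lem:adm}, so Lemma~\ref{lem:jensen}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
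The upper estimate follows from \eqref{eq:HM} and Proposition~\ref{prop:mult}, applied with $F=\phi'$ to a dilate of $h$.

For the lower estimate, fix $z\in\DD$. We have $\langle\overline\phi k_z,K_\zeta\rangle=\langle k_z,\phi K_\zeta\rangle=\overline{\phi(z)}\,k_z(\zeta)$ for all $\zeta$, so
\[
\Hp k_z=\big(\overline\phi-\overline{\phi(z)}\big)k_z .
\]
Let $r=\eta\tau(z)$ be the radius of $D_z$, and define a linear functional on $L^2_\omega$ by
\[
\ell_z(v)=\frac{2\tau(z)}{\pi r^4}\int_{D_z}(\zeta-z)\,\frac{v(\zeta)}{k_z(\zeta)}\,dA(\zeta).
\]
The Taylor expansion of $\phi$ at $z$ gives the identity below, and the Cauchy--Schwarz inequality with \eqref{eq:local} gives the estimate:
\begin{equation}\label{eq:ell}
\ell_z(\Hp k_z)=\tau(z)\overline{\phi'(z)},\qquad|\ell_z(v)|^2\lesssim\int_{D_z}|v|^2\,dA_\omega .
\end{equation}
Insert the Schmidt decomposition $\Hp=\sum_ns_n\langle\cdot,e_n\rangle v_n$ in the identity. This gives
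\[
\tau(z)|\phi'(z)|\le\sum_ns_n\,x_n(z)\,y_n(z),\qquad x_n(z)=|\langle k_z,e_n\rangle|,\quad y_n(z)=|\ell_z(v_n)|.
\]
The sequence $x_n=\tau\omega^{1/2}|e_n|$ is admissible by Lemma~\ref{lem:adm}. So is $(y_n)$. Indeed, $\sum_ny_n(z)^2\le\|\ell_z\|^2\lesssim1$ by Bessel's inequality, while \eqref{eq:ell} and Fubini's theorem give
\[
\int_\DD y_n^2\,d\lambda\lesssim\int_\DD|v_n(\zeta)|^2\,\lambda(\{z:\zeta\in D_z\})\,dA_\omega(\zeta)\lesssim1 .
\]
In the last step we used that $\zeta\in D_z$ forces $\tau(z)\asymp\tau(\zeta)$ and $|z-\zeta|\lesssim\tau(\zeta)$. Lemma~\ref{lem:jensen}(2) now gives the lower estimate.
\end{proof}

\section{The cut-off}\label{sec:cut}

As in \cite{BEMN}, we use the functions $h(x)=(x-t)_+$ and average over circles.

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
The quantity $I(t)=\int_\DD(\tau-t)_+\,d\lambda$ is finite for $t>0$. By (W1), it tends to $\int_\DD\tau^{-1}dA=\infty$ as $t\to0$. Let $a_n$ be either $s_n(\Hz)$ or $\cR^+(n)$. Theorem~\ref{thm:trace} in the first case, and equimeasurability in the second, give
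\[
\sum_{n\ge1}(a_n-Bt)_+\le B\,I(t).
\]
Suppose that $\phi$ is not constant. Then the means of $|\phi'|$ on the circles $|z|=r\ge\frac12$ are bounded below. Since $\tau$ is comparable to a radial function, Theorem~\ref{thm:trace} and Jensen's inequality on these circles provide $c,c'>0$, independent of $t$, such that
\[
\sum_n\big(s_n(\Hp)-ct\big)_+\ge c'\int_{|z|>1/2}(\tau-t)_+\,d\lambda=c'I(t)-O(1).
\]
If $s_n(\Hp)=o(a_n)$ and $0<\varepsilon<c/B$, then $(s_n(\Hp)-ct)_+\le\varepsilon(a_n-Bt)_+$ for all $n\ge n(\varepsilon)$. Hence $c'I(t)\le\varepsilon BI(t)+O(1)$ as $t\to0$. This is impossible when $\varepsilon<c'/B$.
\end{proof}

\section{Critical decay}\label{sec:crit}

From now on $\tau^2\asymp(1-|z|)^{2+\beta}$ and $p=\frac{2(1+\beta)}{2+\beta}\in[1,2)$. We write $N(t,T)=\#\{n:s_n(T)>t\}$ and use the Ky Fan inequalities \cite[Chapter 11]{BS}
\[
N(t+t',T+T')\le N(t,T)+N(t',T'),\qquad N(tt',TT')\le N(t,T)+N(t',T').
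\]
We also need the following classical facts \cite{Dur}, valid for $1\le q<\infty$. Polynomials are dense in $H^q$. If $F\in H^q$, then $|F(z)|=o((1-|z|)^{-1/q})$, and $F^*(\xi)=\sup_{r<1}|F(r\xi)|$ satisfies $\|F^*\|_{L^q}\le C_q\|F\|_{H^q}$. Finally, a unit vector of $H^q$ is a product of two unit vectors of $H^{2q}$ (F.~Riesz).

The maximal function is used below as in \cite[Section 6]{BEMN}. The Riesz factorization takes the place of the Toeplitz estimates used there, and it covers the endpoint $p=1$.

\begin{proof}[Proof of Theorem~\ref{thm:crit}(1)]
Assume that $s_n(\Hp)=O(n^{-1/p})$. Let $p<q\le2$ and $\kappa=1+\beta/2$, so that $\tau^{q-2}\asymp(1-|z|)^{\kappa(q-p)-1}$. Let $m(r)$ be the $L^p$ mean of $\phi'$ on $|z|=r$. It increases with $r$ and is at most the $L^q$ mean. For $r\ge\frac12$, Theorem~\ref{thm:trace} with $h(x)=x^q$ gives
\[
m(r)^q\,\frac{(1-r)^{\kappa(q-p)}}{q-p}\lesssim\int_\DD(\tau|\phi'|)^q\,d\lambda\lesssim\sum_ns_n(\Hp)^q\le\frac{C_\phi}{q-p},
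\]
with constants independent of $q$ and $r$. Letting $q\downarrow p$ shows that $m$ is bounded, that is, $\phi'\in H^p$.

Conversely, we prove that
\begin{equation}\label{eq:weak}
N(t,\Hp)\lesssim\|\phi'\|_{H^p}^p\,t^{-p},\qquad t>0.
\end{equation}
We may assume that $\phi'=F_1F_2$ with $\|F_1\|_{H^{2p}}=\|F_2\|_{H^{2p}}=1$. Then $M_{\phi'}$ is the composition
\[
A^2_{\omega_0}\xrightarrow{\ M_{F_1}\ }A^2_{\omega_{1/2}}\xrightarrow{\ M_{F_2}\ }A^2_{\omega_1}.
\]
Let $F$ be either factor. The function $G=\tau^{1/2}|F|\asymp(1-|z|)^{(1+\beta)/(2p)}|F|$ tends to $0$ at the boundary. If $G(r\xi)>t$, then $(1-r)^{-1-\beta}\lesssim(F^*(\xi)/t)^{2p}$. Integrating $(1-r)^{-2-\beta}$ along each radius, we find
\[
\lambda(\{G>t\})\lesssim t^{-2p}\|F^*\|_{L^{2p}}^{2p}\lesssim t^{-2p}.
\]
Since $2p>1$, Proposition~\ref{prop:mult} with $h(x)=(x-t)_+$ gives
\[
t\,N(2t,M_F)\le\int_t^\infty\lambda(\{CG>s\})\,ds\lesssim t^{1-2p}.
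\]
Hence $N(t,M_{\phi'})\le N(\sqrt t,M_{F_1})+N(\sqrt t,M_{F_2})\lesssim t^{-p}$, and \eqref{eq:weak} follows from \eqref{eq:HM}.
\end{proof}

\section{Asymptotics}\label{sec:asym}

For $q>0$ put $\overline\nu_q(T)=\limsup_{t\to0}t^qN(t,T)$, and write $\nu_q(T)$ when the limit exists. Thus $\nu_q(T)=c^q$ means that $n^{1/q}s_n(T)\to c$. We use the standard perturbation principle of Birman and Solomyak \cite[Chapter 11]{BS}.

\begin{lem}\label{lem:pert}
If $\nu_q(T_j)\to c<\infty$ and $\overline\nu_q(T-T_j)\to0$, then $\nu_q(T)=c$.
\end{lem}

\begin{proof}
For $0<\theta<1$ we have
\[
N((1+\theta)t,T_j)-N(\theta t,T-T_j)\le N(t,T)\le N((1-\theta)t,T_j)+N(\theta t,T-T_j).
\]
Multiply by $t^q$ and let $t\to0$, $j\to\infty$ and $\theta\to0$, in this order.
\end{proof}

Let $\omega$ be radial and $b_n=\|z^n\|^2$. In the orthonormal basis $e_n=z^n/\sqrt{b_n}$, $n\ge0$, multiplication by $z$ is the weighted shift $Se_n=\sqrt{b_{n+1}/b_n}\,e_{n+1}$. For a polynomial $\phi$ we have $\|\Hp f\|^2=\|\phi(S)f\|^2-\|\phi(S)^*f\|^2$, that is,
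\begin{equation}\label{eq:self}
\Hp^*\Hp=[\phi(S)^*,\phi(S)].
\end{equation}
In particular $\Gamma=\Hz^*\Hz=[S^*,S]$ is diagonal, say $\Gamma e_n=d_ne_n$.

\begin{lem}\label{lem:ratio}
We have $b_{n+1}/b_n\to1$ and $d_{n+1}/d_n\to1$.
\end{lem}

\begin{proof}
The projection of $\overline z\,z^{n+1}$ is $cz^n$ with $c=b_{n+1}/b_n\in[0,1]$. So both $b_n$ and $b_{n+1}d_{n+1}=\|\Hz z^{n+1}\|^2$ have the form
\[
m_n=\min_u\int_\DD|z|^{2n}u\,dA_\omega,
\]
where $u=1$ in the first case, and $u$ runs over the functions $(|z|^2-c)^2$, $0\le c\le1$, in the second. It suffices to show that $m_{n+1}/m_n\to1$. Clearly $m_{n+1}\le m_n$. Let $0<r<R<1$. Integrating only over $|z|>R$ gives $m_n\ge c_RR^{2n}$ with $c_R>0$. Since $|z|^{2n+2}\ge r^2|z|^{2n}-r^{2n+2}$ and $0\le u\le1$, we get
\[
m_{n+1}\ge r^2m_n-r^{2n+2}b_0=(r^2-o(1))\,m_n .
\]
Now let $r\to1$.
\end{proof}

We shall expand \eqref{eq:self} by the Leibniz rule, as in the Helton--Howe trace formula \cite{HH}, and then replace the shift by cyclic shifts, as in the circulant proof of Szeg\H{o}'s theorem \cite{Gray}.

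\begin{proof}[Proof of Theorem~\ref{thm:crit}(2)]
We must show that $\nu_p(\Hp)=\gamma^p\|\phi'\|_{H^p}^p$. By \eqref{eq:weak}, Lemma~\ref{lem:pert} and the density of polynomials in $H^p$, we may assume that $\phi=\sum_{k\le m}c_kz^k$.

Put $q=p/2$, so that $\nu_q(\Gamma)=\gamma^p$. The operators with $s_n=o(n^{-1/q})$ form a self-adjoint two-sided ideal $\cJ$, and we write $\equiv$ for congruence modulo $\cJ$. By the Ky Fan inequalities, congruent operators have the same $\overline\nu_q$ and $\nu_q$, and any product having both $\Gamma$ and another compact operator among its factors lies in $\cJ$.

Let $Ue_n=e_{n+1}$. By Lemma~\ref{lem:ratio}, $S-U$ is compact and $\Gamma U-U\Gamma=UX\Gamma$ with $X$ compact. Hence $\Gamma$ commutes with $U$ and $U^*$ modulo $\cJ$. Also, $[U^*,U]$ has rank one. Therefore
\[
[S^{*j},S^k]=\sum_{i=0}^{j-1}\sum_{l=0}^{k-1}S^{*i}S^l\,\Gamma\,S^{k-1-l}S^{*(j-1-i)}\equiv jk\,U^{*(j-1)}U^{k-1}\Gamma,
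\]
and \eqref{eq:self} becomes
\begin{equation}\label{eq:model}
\Hp^*\Hp\equiv\phi'(U)^*\phi'(U)\,\Gamma .
\end{equation}

Fix an integer $L\ge1$ and split the basis into the blocks $e_{kL},\dots,e_{kL+L-1}$, $k\ge0$. Let $V$ shift each block cyclically, and let $\Gamma_L$ be multiplication by $d_{kL}$ on the $k$th block. By Lemma~\ref{lem:ratio}, $\Gamma_L\equiv\Gamma$, so
\begin{equation}\label{eq:count}
t^q\,\#\{k:d_{kL}>t\}\to\gamma^p/L\qquad(t\to0).
\end{equation}
The operator $T_L=\phi'(V)^*\phi'(V)\Gamma_L$ is diagonalized by the eigenvectors of $V$ in each block. Its eigenvalues are $|\phi'(\xi)|^2d_{kL}$, where $\xi^L=1$ and $k\ge0$. By \eqref{eq:count},
\[
\nu_q(T_L)=\frac{\gamma^p}{L}\sum_{\xi^L=1}|\phi'(\xi)|^p\longrightarrow\gamma^p\|\phi'\|_{H^p}^p\qquad(L\to\infty).
\]
On the other hand, \eqref{eq:model} gives $\Hp^*\Hp-T_L\equiv Y\Gamma_L$, where
\[
Y=\phi'(U)^*\phi'(U)-\phi'(V)^*\phi'(V).
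\]
The norm of $Y$ is at most $C_\phi=2(\sum k|c_k|)^2$. Moreover $Ye_n=0$ whenever $n$ is at distance at least $m$ from the multiples of $L$, which leaves at most $2m$ indices in each block. Hence $N(t,Y\Gamma_L)\le2m\,\#\{k:C_\phi d_{kL}>t\}$, and \eqref{eq:count} gives
\[
\overline\nu_q(\Hp^*\Hp-T_L)\le\frac{2m\,C_\phi^q\,\gamma^p}{L}\longrightarrow0 .
\]
By Lemma~\ref{lem:pert}, $\nu_p(\Hp)=\nu_q(\Hp^*\Hp)=\gamma^p\|\phi'\|_{H^p}^p$.
\end{proof}

\end{document}
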